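# Large-space and large-time asymptotics for the mKdV soliton gas of any genus beyond the Szegő class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-space and large-time behavior of the focusing mKdV soliton gas on $n$ spectral bands. The density is only locally Hölder continuous and may vanish to infinite order at finitely many points, so that the Szegő integral may diverge. Each band may carry solitons or antisolitons. The lowest band may reach the origin, which produces even genus. The solution equals a Riemann-theta function wave up to a power error, uniformly for $t\ge0$ away from at most $n$ rays. The phases of this wave are the band masses of a weighted Green equilibrium measure. For a density vanishing like $e^{-c/(b-s)}$ at a band edge, the phase contains an explicit term of order $x^{1/3}$. The proof uses no local parametrices.

**Keywords:** mKdV soliton gas, Szegő condition, Riemann–Hilbert problem, equilibrium measure, Riemann-theta function

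**Mathematics Subject Classification:** 35Q15, 35B40, 31A15

## 1. Introduction

The focusing modified Korteweg–de Vries (mKdV) equation
$$u_t+u_{xxx}+6u^2u_x=0\tag{1.1}$$
has solitons of both signs. Its multisoliton solutions are encoded by Riemann–Hilbert (RH) problems, which can be analyzed by the steepest descent method of Deift and Zhou [5].

Soliton gases go back to Zakharov [19]. Dyachenko et al. [6] described limits of infinitely many solitons by a spectral density $r$. Girotti et al. obtained rigorous asymptotics for one pair of bands, first for KdV [8] and then for (1.1) [9]. For KdV, Wang et al. [17] treated two pairs of bands, and Zhang and Yan [20] allowed power singularities and jumps of $r$. Ballew et al. [2] gave a numerical method for several bands, possibly of opposite signs.

The closest work is that of Yan, Geng and Wang [18]. They consider (1.1) with $n$ bands separated from the origin and a positive analytic density. They obtain theta asymptotics of odd genus as $x\to+\infty$, and with error $O(1/t)$ in the open sectors between $2n$ critical rays. In all these asymptotic results, $r$ enters the leading term through a Szegő integral of $\log r$. That integral diverges already for a standard smooth bump function.

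The goal of this paper is to find the asymptotics without this restriction. The main result, Theorem 5.1, is
$$u(x,t)=2\operatorname{Im}\frac{\mathbf k\cdot\nabla\Theta(\boldsymbol\nu)}{\Theta(\boldsymbol\nu)}+O\big((x+t)^{-\kappa_0}\big),\qquad\kappa_0>0,$$
where $\boldsymbol\nu$ lists the band masses of an equilibrium measure whose external field contains $\log|r|$. It goes beyond [18] in three ways.

First, $r$ need not be analytic, and it may vanish like $\exp(-|s-\zeta|^{-\alpha})$ for any $\alpha>0$, at edges or interior points. The phases are then nonlinear in general.

Second, the sign of $r$ is arbitrary on each band, and the lowest band may start at the origin. Thus every genus occurs.

Third, a single estimate covers large $x$ and large $t$. It is uniform across the $n$ critical rays on which a modulated sector meets an unmodulated one with the same genus.

The rays on which a new band opens remain excluded, as do sign changes inside a band. The exponent $\kappa_0$ is small, so the error in [18] is sharper where that paper applies.

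Several tools come from earlier work. Green equilibrium problems appear in Lax–Levermore theory [11] and, for soliton gases, in [10]. Putting a rapidly vanishing weight into the external field, and discretizing the equilibrium measure, are standard for orthogonal polynomials [12, 15, 16]. So are lenses with $\bar\partial$ errors [4, 13] and theta functions of filling fractions [3, 4]. Piorkowski [14] showed that a priori estimates can replace local parametrices. Here crude polynomial bounds make the error matrix nearly rational, and a positivity estimate then makes its residues small.

Section 2 formulates the RH problem. Section 3 constructs the $g$-function, and Section 4 solves the model problem. Section 5 proves the main theorem. Section 6 computes the phases inside and outside the Szegő class.

## 2. A RH characterization of the soliton gas

Let $E=\bigcup_{j=1}^nE_j$, where $E_j=[a_j,b_j]$ and $0\le a_1<b_1<\dots<a_n<b_n$. Let $\mathcal Z\subset E$ be a finite set containing all endpoints, and put $d(s)=\min\{1,\operatorname{dist}(s,\mathcal Z)\}$.

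**Assumption 2.1.** On $E_j\setminus\mathcal Z$ we have $r=\frac12\epsilon_je^{2v}$, with $\epsilon_j=\pm1$ and $v$ real. The density $r$ is integrable, and it is bounded near $0$ if $a_1=0$. For some $L\ge1$, all $s\in E\setminus\mathcal Z$ and $|s-s'|\le d(s)/2$,
$$|r(s)|\le \frac L{d(s)},\qquad |v(s)|\le \frac{L}{d(s)^{L}},\qquad|v(s)-v(s')|\le \frac{L|s-s'|^{1/L}}{d(s)^{L}}.$$

This permits jumps, integrable power singularities away from $0$, and the flat zeros mentioned above.

Write $\mathbb H=\{\operatorname{Re}z>0\}$ and $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and let $\sigma_1,\sigma_3$ be Pauli matrices. Subscripts $\pm$ denote boundary values from above and below. The positive constants $C,c$ do not depend on $x,t$. Put
$$V_0(z)=xz-4tz^3,\qquad d\mu(s)=\tfrac1\pi r(s)e^{2V_0(s)}\,ds,$$
and consider the equation
$$\psi(z)=e_1+\int\frac{J\psi(s)}{z+s}\,d\mu(s).\tag{2.1}$$
For real $\psi$ on $E$ and $F=\psi_1-i\psi_2$, it reads $(I+i\mathcal K)F=1$, where $\mathcal Kf(s)=\int f(s')(s+s')^{-1}d\mu(s')$.

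On $L^2(|\mu|)$ we have $\mathcal K=\mathcal K_0\epsilon$, where $\epsilon$ is multiplication by the sign and $\mathcal K_0\ge0$. Hilbert's inequality shows that $\mathcal K_0$ is bounded. The nonzero spectrum of $\mathcal K$ is that of $\mathcal K_0^{1/2}\epsilon\mathcal K_0^{1/2}$, so it is real. Hence (2.1) is uniquely solvable.

Set $\tilde\psi(z)=J\psi(-z)=e_2+\int\psi(s)(z-s)^{-1}d\mu(s)$. Then $Y=(\psi,\tilde\psi)$ solves the following problem.

**Riemann–Hilbert problem 1.**

1. $Y$ is analytic off $E\cup(-E)$, and $Y=I+O(1/z)$ at infinity.
2. $Y_+=Y_-\begin{pmatrix}1&-2ire^{2V_0}\\0&1\end{pmatrix}$ on $E\setminus\mathcal Z$.
3. $Y(-z)=JY(z)J^{-1}$ and $Y(\bar z)=\overline{Y(z)}$.

The soliton gas is
$$u(x,t)=2\lim_{z\to\infty}zY_{12}(z)=2\int\psi_1\,d\mu=2\operatorname{Re}\int F\,d\mu .$$
For $a_1>0$, the matrix $Y(ik)$ solves RH problem 2 of [18], with $r(s)=r_j(is)$. In general, part (iii) below shows that $u$ is a locally uniform limit of such gases with analytic densities. Since $u$ is real analytic in $(x,t)$, it solves (1.1).

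**Lemma 2.1.** Let $\mu,\mu'$ be any measures on $E$ with integrable densities, bounded near $0$, and with sign $\epsilon_j$ on $E_j$.

(i) $|\psi|=|\tilde\psi|=1$ on $i\mathbb R\setminus\{0\}$, and $|\psi|\le1$ in $\mathbb H$.

(ii) $\int|\psi|^2d|\mu|\le C$ and $|\psi(z)^\top\tilde\psi(z)|\le C/|\operatorname{Im}z|$, where $C$ depends only on $E$.

(iii) The corresponding solutions satisfy $|u-u'|\le2\int|\psi||\psi'|\,d|\mu-\mu'|$.

*Proof.* Multiply the formulas for $\psi$ and $\tilde\psi$, expand $(z+s)^{-1}(z-s')^{-1}$ in partial fractions, and use (2.1) on $E$. This gives
$$\psi(z)\tilde\psi(z)^\top=e_1e_2^\top+\int\frac{\psi\psi^\top}{z-s}\,d\mu+\int\frac{J\psi(J\psi)^\top}{z+s}\,d\mu .$$
The antisymmetric part yields $\det Y=1$, which on $i\mathbb R$ means $|\psi|=1$. By Cauchy–Schwarz, $\psi=O(|z|^{-1/2})$ as $z\to0$ in $\overline{\mathbb H}$. The Phragmén–Lindelöf principle now gives (i).

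Taking the trace, we get
$$\psi(z)^\top\tilde\psi(z)=\int|\psi(s)|^2\Big(\frac1{z-s}+\frac1{z+s}\Big)d\mu(s).\tag{2.2}$$
Choose $q(z)=\pm(z+1)^{-n-1}\prod_l(z-\zeta_l)$, with one zero in each gap across which the sign changes, so that $\epsilon_jq\ge c$ on $E_j$. Multiply (2.2) by $q$ and integrate over $i\mathbb R$, where the left side of (2.2) has modulus at most 1. The residue theorem gives
$$\int q|\psi|^2d\mu\le\frac1{2\pi}\int_{\mathbb R}|q(iy)|\,dy .$$
Together with (2.2), this proves (ii).

Finally, the equations for $F$ and $F'$ and the symmetry of the kernel give $\int F\,d\mu-\int F'd\mu'=\int FF'\,d(\mu-\mu')$. This proves (iii). ∎

## 3. The $g$-function

Let $G(z,s)=\log\big|\frac{z+s}{z-s}\big|$ be the Green function of $\mathbb H$. Let $V$ be continuous and bounded above on $E\setminus\mathcal Z$. Denote by $p[V]$ the least nonnegative superharmonic function on $\mathbb H$ that majorizes $V$ there.

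We use the following standard facts about reduced functions [1, Ch. 5], [15, §II.5]. The function $p[V]$ is a bounded potential $\int G(z,s)\,d\nu(s)$. The *equilibrium measure* $\nu\ge0$ is carried by $E$, has no atoms, and satisfies $\int s\,d\nu<\infty$. The potential is continuous on $\overline{\mathbb H}\setminus\mathcal Z$ and equals $V$ on $\operatorname{supp}\nu\setminus\mathcal Z$. By minimality,
$$\sup|p[V]-p[V']|\le\sup|V-V'|.\tag{3.1}$$
If $a_j>0$, then $2\pi\nu(E_j)$ is the flux of $p[V]$ through a fixed contour around $E_j$. Hence $\nu(E_j)$ is also Lipschitz in $V$.

The $g$-function of $\nu$ is
$$g(z)=\int\log\frac{z+s}{z-s}\,d\nu(s),\qquad z\notin\mathbb R.$$
It is odd, $\operatorname{Re}g=p[V]$ in $\mathbb H$, and
$$g_\pm(s)=p[V](s)\mp i\pi N(s),\qquad N(s)=\nu((s,\infty)),\quad s>0.\tag{3.2}$$

From now on $t\ge0$, $T=|x|+t$ and $\xi=x/t\in[-\infty,\infty]$. We first treat the field $V_0$, which does not involve $r$. Let $p_0,\nu_0,g_0$ belong to $V_0$, and put $h_0=p_0-\operatorname{Re}V_0$. Since $V_0$ is continuous on $E$, the set $\mathcal Z$ plays no role here.

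**Lemma 3.1.** If $\xi>4a_1^2$, then $\operatorname{supp}\nu_0=S:=E\cap[0,\beta]$, with $\beta=\beta(\xi)\in(a_m,b_m]$ for some $m=m(\xi)$. Call $\xi$ a *birth velocity* if $\xi=4a_1^2$, or if $m<n$ and $h_0(a_{m+1})=0$. There are at most $n$ birth velocities.

Let $\Xi\subset(4a_1^2,\infty]$ be compact and contain no birth velocity. Then, uniformly for $\xi\in\Xi$:

(i) $\beta-a_m\ge c$, and $h_0(s)\ge cT(s-\beta)^2$ on $E\setminus S$.

(ii) There is a set $\mathcal X\subset S$ of bounded cardinality, containing $\beta$ and $\mathcal Z\cap S$, with the following property. If $\delta$ is small, $s\in S$, $\operatorname{dist}(s,\mathcal X)\ge\delta/2$ and $|y|\le\delta^{2n+5}$, then $h_0(s+iy)\le-cT\delta^{2n+2}|y|$.

*Proof.* Put $\lambda=s^2$. For $s>s'$ and $s<s'$, respectively,
$$\frac{G(s,s')}s=\int_0^{s'}\frac{2\,d\sigma}{\lambda-\sigma^2},\qquad\frac{G(s,s')}s=\sum_{l\ge0}\frac{2\lambda^l}{(2l+1)s'^{\,2l+1}} .$$
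Also $V_0/s=x-4t\lambda$. Thus $f=h_0/s$ is strictly convex in $\lambda$ on each component of $(0,\infty)\setminus\operatorname{supp}\nu_0$. It is increasing on the component adjacent to $0$, if there is one. Since $f$ vanishes on the support, it is negative on every bounded component. These components therefore miss $E$, which gives the form of $S$.

If $\beta<b_m$, then $f\ge0$ just to the right of $\beta$. Moreover $f''\ge c\int s\,d\nu_0$ on $(\beta^2,b_n^2)$, so $f\ge c(\lambda-\beta^2)^2\int s\,d\nu_0$ there. If $\beta=b_m$ and $h_0(a_{m+1})>0$, then $f$ increases beyond $a_{m+1}$. Hence $h_0>0$ on $E\setminus S$ unless $\xi$ is a birth velocity.

By (3.1), $p_0/T$ depends continuously on $\xi$. So $\beta$ is continuous and $m$ is locally constant away from the birth velocities. Compactness gives (i).

At a birth velocity with $m\ge1$ we must have $\beta=b_m$. The bounded harmonic function in $\mathbb H\setminus S$ with boundary values $\operatorname{Re}z$ is strictly smaller than $\operatorname{Re}z$. Consequently $S=E$ when $t=0$. Also, for fixed $S$ and $t$, the value $h_0(a_{m+1})$ strictly decreases with $x$. So each $m<n$ contributes at most one birth velocity.

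For (ii), write $S=\bigcup_{j\le m}S_j$ with $S_j=[a_j,\beta_j]$, and put
$$R(z)=\Big(\prod_{j\le m}(z^2-a_j^2)(z^2-\beta_j^2)\Big)^{1/2}\sim z^{2m}.$$
Both $R$ and $g_0'-V_0'$ change sign across $\pm S$ and are analytic elsewhere. Reflect the bounded function $h_0$, using the variable $\sqrt{z-e}$ at each nonzero endpoint $e$. This shows that $P=R(g_0'-V_0')$ has only removable singularities. It is therefore a polynomial,
$$P=12tz^{2m+2}+(-x+O(t))z^{2m}+\cdots,$$
whose coefficient vector has norm at least $cT$.

Let $\mathcal X$ consist of $\beta$, of $\mathcal Z\cap S$, and of a nearest point of $S$ to each zero of $P$. For $s$ as in (ii), we have $\pi\nu_0'(s)=|P/R|\ge cT\delta^{2n+2}$. Reflection in a disk of radius $\delta/2$ gives
$$h_0(s+iy)=-\pi\nu_0'(s)|y|+O(T\delta^{-2}y^2),$$
and (ii) follows. ∎

In the notation of [18], the birth velocities are $4a_1^2,\xi_2,\dots,\xi_{2n-2}$. The velocities $\xi_1,\xi_3,\dots,\xi_{2n-1}$ may belong to $\Xi$.

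We now include the density. Put $\hat v=\min\{v,\log T\}$; for bounded $r$ and large $T$ this is just $v$. Define the phases by
$$\nu=\text{equilibrium measure of }V_0+\hat v,\qquad\nu_j=\nu(E_j),\quad1\le j\le m.\tag{3.3}$$
If $a_1=0$, set $\nu_1=0$ instead; the leading term will not depend on $\nu_1$.

Fix $\Xi$, let $T$ be large, and set
$$\ell=2n+5+2L(L+2),\qquad\kappa=\frac1{(4L+4)(2n+3+\ell)},$$
$$\delta=T^{-\kappa},\qquad\rho=\delta^\ell,\qquad\Delta=T^{1-1/(4L+4)}.$$
Then $T\delta^{2n+2}\rho\gg\Delta\ge\max\{T^{1/2},\delta^{-L}\}$. Also $\hat v=v$ where $d\ge\delta/8$.

Let $v_1$ be the convolution of $v\mathbf 1_{\{d\ge\delta/8\}}$ with the Poisson kernel of width $2\rho$. It is analytic and $O(\delta^{-L})$ for $|\operatorname{Im}z|\le\rho$. Splitting the convolution at distance $\sqrt\rho$ gives
$$|v_1-v|\le C\delta^{-L}\rho^{1/(2L)}\le\delta\qquad\text{where }d\ge\delta/4.$$
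A continuous cutoff now produces $v_*$ such that $|v_*-\hat v|\le\delta$ everywhere and $v_*=v_1$ where $d\ge\delta/2$.

Let $V=V_0+v_*$, and let $p,\nu_*,g,N$ belong to $V$. By (3.1),
$$|\nu_*(E_j)-\nu_j|\le C\delta\qquad(a_j>0).\tag{3.4}$$
Define the bulk and the lens by
$$S^\circ=\{s\in S:\operatorname{dist}(s,\mathcal X)\ge\delta\},\qquad\mathcal L=\{z:\operatorname{Re}z\in S^\circ,\ |\operatorname{Im}z|\le\rho\}.$$

**Lemma 3.2.** Let $h=p-\operatorname{Re}V$.

(i) $h\ge T^{1/2}$ on $(E\setminus\mathcal Z)\cap[\beta+\delta,\infty)$. In particular $\operatorname{supp}\nu_*\subset[0,\beta+\delta]$.

(ii) $h=0$ on $S^\circ$ and $h\le0$ in $\mathcal L$. Moreover $h\le-T^{1/2}$ in $\mathcal L$ when $|\operatorname{Im}z|\ge\rho/4$.

(iii) If $s\in E\setminus\mathcal Z$ and $|z-s|\le\eta(s):=(d(s)/T)^{L^2+1}$, then $p(z)\ge V(s)-C$.

*Proof.* We first show that
$$-C\Delta\le p-p_0\le\log T+1.\tag{3.5}$$
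The upper bound follows from minimality. For the lower bound, it suffices by minimality to prove $p\ge V_0-C\Delta$ on $E$.

Put $\eta_0=T^{-1/(L+1)}$. The inequality is immediate if $d(s)\ge\eta_0$ or $s\le2\sqrt{\eta_0}$. Otherwise, slit the disk $|z-s|<\sqrt{\eta_0}$ along a segment of $E\cap\{d\ge\eta_0\}$ that runs from within $2\eta_0$ of $s$ to the circle. On the slit,
$$p\ge V_0(s)-CT\sqrt{\eta_0}-C\eta_0^{-L}.$$
On the circle $p\ge0$, and the circle has harmonic measure $O(\eta_0^{1/4})$ from $s$. Since $T\eta_0^{1/4}=\Delta$, (3.5) follows. Part (i) follows from (3.5) and Lemma 3.1(i).

For (ii), fix $s_0\in S^\circ$ and consider the square with center $s_0$ and half-side $\rho$. By Lemma 3.1(ii) and (3.5),
$$h\le-A|\operatorname{Im}z|+C_1\Delta\quad\text{in the square},\qquad A=cT\delta^{2n+2},\quad A\rho\gg\Delta .$$
This proves the last claim of (ii). We now use the barrier familiar from obstacle problems. The function
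$$h(z)-C_1\Delta\rho^{-2}\operatorname{Re}\big[(z-s_0)^2\big]$$
is nonpositive on the four sides and at real zeros of $h$. It is harmonic in the rest of the square, so it is nonpositive throughout. Hence $h(s_0+iy)\le0$, and $h(s_0)=0$ because $p\ge V$.

For (iii), Assumption 2.1 shows that $V\ge V(s)-C$ on the interval with center $s$ and half-length $(d(s)/T)^{L^2}$. In a half-disk over this interval, the arc has harmonic measure $O(1/T)$ from $z$. Now use $p\ge0$ and $V(s)\le CT$. ∎

## 4. The model problem

Let $\boldsymbol\nu\in\mathbb R^m$ be arbitrary. Put $N_k=\nu_k+\dots+\nu_m$ and $b_0=0$.

**Riemann–Hilbert problem 2.** Find $M$, analytic off $[-\beta,\beta]$, with the following properties.

1. $M_+=-i\epsilon_kM_-\sigma_1$ on $\pm S_k$, and $M_+=M_-e^{-2\pi iN_k\sigma_3}$ on $\pm(b_{k-1},a_k)$, for $k\le m$.
2. $M=O(|z-e|^{-1/4})$ at each nonzero endpoint $e$ of $\pm S$, and $M$ is bounded near $0$.
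3. $M=I+O(1/z)$ at infinity.

The curve $w=R(z)$ has genus $2m-1$ if $a_1>0$, and genus $2m-2$ if $a_1=0$. Symmetry reduces the problem to a theta function of dimension $m$ or $m-1$.

Let $\omega_j=\int G(\cdot,s)\,d\tau_j(s)$ be the harmonic measure of $S_j$ in $\mathbb H\setminus S$. Here $\tau_j$ is a signed measure on $S$. Define
$$\Omega_j(z)=\int\log\frac{z+s}{z-s}\,d\tau_j(s),\qquad k_j=\int s\,d\tau_j(s),\qquad\mathcal C_{jl}=\tau_j(S_l).$$
If $a_1>0$, put $\Lambda=\mathbb Z^m$. If $a_1=0$, put $\Lambda=\{0\}\times\mathbb Z^{m-1}$ and replace the infinite entry $\mathcal C_{11}$ by $0$. The matrix $\mathcal C$ is symmetric. It is positive definite on the span of $\Lambda$, where it is a multiple of the Dirichlet form of the $\omega_j$.

With $\boldsymbol\epsilon=(\epsilon_1,\dots,\epsilon_m)$, let
$$\Theta(\mathbf y)=\sum_{\mathbf n\in\Lambda+\boldsymbol\epsilon/4}e^{-\pi^2\mathbf n\cdot\mathcal C\mathbf n+2\pi i\,\mathbf n\cdot\mathbf y}.\tag{4.1}$$
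Let $\theta$ be the same sum taken over $\Lambda$.

**Proposition 4.1.** $\Theta$ has no real zeros. RH problem 2 has a solution with $\det M=1$, with the symmetries of $Y$, and with
$$U(\boldsymbol\nu):=2\lim_{z\to\infty}zM_{12}(z)=2\operatorname{Im}\frac{\mathbf k\cdot\nabla\Theta(\boldsymbol\nu)}{\Theta(\boldsymbol\nu)}.\tag{4.2}$$
Uniformly for $\xi\in\Xi$ and $\boldsymbol\nu\in\mathbb R^m$, the function $U$ is Lipschitz and
$$|M(z)|\le C\big(1+\operatorname{dist}(z,\pm\mathcal X)^{-1/4}\big).$$

*Proof.* Write $\Phi^\#(z)=\overline{\Phi(\bar z)}$, and define $M$ from a scalar function $\Phi$ by
$$(1,-i)M=(\Phi(z),-i\Phi(-z)),\qquad(1,i)M=(\Phi^\#(z),i\Phi^\#(-z)).\tag{4.3}$$
The symmetries then hold. The jump conditions hold if
$$\Phi(-s\pm i0)=\mp\epsilon_k\Phi(s\pm i0)\ \text{ for }s\in S_k,\qquad\Phi_+=e^{-2\pi iN_k}\Phi_-\ \text{ on }\pm(b_{k-1},a_k).\tag{4.4}$$
We take
$$\Phi(z)=\frac{\theta(0)}{\Theta(\boldsymbol\nu)}\,\gamma(z)\,\frac{\Theta(\boldsymbol\nu-\Omega(z)/2)}{\theta(\Omega(z)/2)},\qquad\gamma(z)=\prod_{j\le m}\Big(\frac{z^2-a_j^2}{z^2-\beta_j^2}\Big)^{1/4}.\tag{4.5}$$

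*Jumps.* Put $\mathbf l_k=e_k+\dots+e_m$. For $s\in S_k$,
$$\Omega(-s\pm i0)=\Omega(s\pm i0)-2e_k,\qquad\gamma(-s\pm i0)=\pm i\gamma(s\pm i0).$$
On $\pm(b_{k-1},a_k)$ we have $\Omega_+-\Omega_-=-2\pi i\,\mathcal C\mathbf l_k$. Furthermore,
$$\Theta(\mathbf y+e_k)=i\epsilon_k\Theta(\mathbf y),\qquad\Theta(\mathbf y+i\pi\mathcal C\mathbf l)=e^{\pi^2\mathbf l\cdot\mathcal C\mathbf l-2\pi i\,\mathbf l\cdot\mathbf y}\Theta(\mathbf y)\quad(\mathbf l\in\Lambda).$$
The even function $\theta$ obeys the second law and is $1$-periodic. These identities give (4.4).

*Singularities.* Glue $s\pm i0$ to $-s\pm i0$ for $s\in S$. This produces the curve $w^2=\lambda\prod_j(\lambda-a_j^2)(\lambda-\beta_j^2)$, where $\lambda=z^2$. Its genus, after normalization, is the rank of $\Lambda$.

For each $a_k>0$, take as cycles an arc in the upper half-plane from $-S_k$ to $S_k$ and a loop around $S_k$. The corresponding components of $\Omega/2$ form the normalized Abel map $\mathcal A$ based at $\infty$, with period matrix $i\pi\mathcal C$.

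Since $\theta(0)>0$, Riemann's theorem [7, Ch. VI] says that the number of zeros of $\theta(\mathcal A)$ equals the genus. At each $a_k>0$, the value $\Omega/2=e_k/2\mp i\pi\mathcal C\mathbf l_k/2$ is an odd half-period. So these points are all the zeros, and they are simple in $\sqrt{z-a_k}$. This gives the quarter-root bounds.

If $a_1=0$, then $\Omega_1=\pm\frac{2i}\pi\log z+O(1)$ near $0$ for $\pm\operatorname{Im}z>0$. It enters (4.5) only through $e^{-i\pi\epsilon_1\Omega_1/4}=O(|z|^{-1/2})$, which $\gamma$ compensates.

*Nonvanishing.* Up to a constant factor,
$$\Theta(\mathbf y)=e^{i\pi\boldsymbol\epsilon\cdot\mathbf y/2}\,\theta(\mathbf y+i\pi\mathcal C\boldsymbol\epsilon/4).$$
Suppose $\Theta(\boldsymbol\nu)=0$. Then the genus is positive, and $\theta(\mathbf e)=0$ for $\mathbf e=\boldsymbol\nu+i\pi\mathcal C\boldsymbol\epsilon/4$. By Riemann's description of the theta divisor, $\mathbf e\equiv\mathcal A\big(D+\infty-\sum_{a_k>0}a_k\big)$ for some effective divisor $D$. Abel's theorem gives a multiplicative function with this divisor and with the multipliers of $\theta(\mathbf e-\mathcal A)/\theta(\mathcal A)$.

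Multiplying it by $\gamma e^{-i\pi\boldsymbol\epsilon\cdot\Omega/4}$, we obtain a nonzero solution $\Phi=O(1/z)$ of (4.4) with the same local bounds. For the matrix (4.3), $\det M$ is then entire and tends to $0$, so it vanishes. On $i\mathbb R$, however,
$$2\det M=|\Phi(z)|^2+|\Phi(-z)|^2,$$
which is a contradiction.

Liouville's theorem gives $\det M=1$ for (4.5). Since $\Omega/2=\mathbf k/z+O(z^{-3})$, expansion at infinity gives (4.2). Uniformity follows from continuity in $\beta$ and periodicity in $\boldsymbol\nu$. ∎

## 5. Behavior of the potential $u(x,t)$ as $|x|+t\to\infty$

Let $\xi\in\Xi$, and replace $\mu$ by
$$\mu_*=e^{2(v_*-\hat v)}\mathbf 1_{[0,\beta+2\delta]}\,\mu .$$
The densities of $|\mu|$ and $|\mu_*|$ are at most $C(1+|r|)e^{2V}$. On $E\cap[0,\beta+2\delta]$ the density of $|\mu_*|$ is at least $e^{2V}/2\pi$, with equality on $S^\circ$.

In this section $\psi$, $Y$ and $u_*$ belong to $\mu_*$. Put $W=Ye^{g\sigma_3}$ and $y=\min\{1,|\operatorname{Im}z|\}$.

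**Lemma 5.1.** $|W(z)|\le(T/y)^C$ for $z\notin\mathbb R$, and $|u-u_*|\le C\delta$.

*Proof.* By symmetry we may take $z\in\overline{\mathbb H}$. For a large fixed integer $\ell_1$, let
$$q(z)=\prod_{\zeta\in\mathcal Z}\Big(\frac{z-\zeta}{z+\zeta+1}\Big)^{\ell_1}.$$
Then $cy^C\le|q(z)|\le1$, and $|q(s)|\le d(s)^{\ell_1}$ on $E$.

*First column.* Let $Q=\sup_{\mathbb H}|q\psi|e^p$. The logarithm of $|q\psi|e^p$ is subharmonic off $\operatorname{supp}\nu_*$. It is nonpositive on $i\mathbb R\cup\{\infty\}$ and tends to $-\infty$ at $\mathcal Z$. So either $Q\le1$, or $Q$ is attained at some $s_0\in\operatorname{supp}\nu_*\setminus\mathcal Z$.

In the second case, Lemma 3.2(iii) gives $|q\psi|\le CQe^{-V(s_0)}$ for $|z-s_0|\le\eta(s_0)$. By Cauchy's estimate, $|q\psi|\ge\frac12Qe^{-V(s_0)}$ on an interval of length $c\eta(s_0)$ around $s_0$. Lemma 2.1(ii) then yields
$$Q^2\eta(s_0)\le Cd(s_0)^{2\ell_1}.$$
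Hence $Q\le T^C$, which bounds the first column.

*Second column.* For each positive integer $l$ in the range of $N$, choose $s_l>0$ with $N(s_l)=l$. Form the Blaschke product $B(z)=\prod_l\frac{z-s_l}{z+s_l}$. The counting function of its zeros differs from $N$ by at most 1. Integration by parts gives
$$\big|\log|B(z)|+p(z)\big|\le\int_0^{b_n}|\partial_sG(z,s)|\,ds\le C\log(2/y).\tag{5.1}$$
Each factor of $|B|$ increases with $|\operatorname{Im}z|$. So (5.1) and Lemma 3.2(iii) give
$$|B(s)|\le|B(s+i\eta(s))|\le C\eta(s)^{-C}e^{-V(s)}.$$
For $\ell_1$ large, this implies $|qB|e^V\le T^Cd(s)\le T^Cs$ on $E$. By Cauchy–Schwarz and Lemma 2.1(ii),
$$\int s^{-1}|qB\psi|\,d|\mu_*|\le T^C.$$
Now consider
$$H(z)=(qB\tilde\psi)(z)-\int\frac{(qB\psi)(s)}{z-s}\,d\mu_*(s).$$
It is analytic in $\mathbb H$, bounded at infinity, and at most $T^C$ on $i\mathbb R\setminus\{0\}$. It grows at most logarithmically at $0$, because the Schwarz–Pick lemma bounds the difference quotient of $qB$ by $2/|z+s|$. Thus $|H|\le T^C$ in $\mathbb H$, and $|qB\tilde\psi|\le T^C/y$. With (5.1), this bounds the second column $\tilde\psi e^{-g}$.

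*Comparison with $u$.* For $s\ge\beta+2\delta$, the function $\log|\psi|+p$ is subharmonic in the disk of radius $\delta/2$ about $s$. Averaging the first-column bound over this disk gives $|\psi(s)|\le T^Ce^{-p(s)}$. By Lemma 3.2(i),
$$\int_{s>\beta+2\delta}|\psi|^2d|\mu|\le T^Ce^{-2\sqrt T}.$$
On $[0,\beta+2\delta]$ we have $|\mu-\mu_*|\le C\delta|\mu|$ and $|\mu|\le C|\mu_*|$. Lemma 2.1(ii), (iii) and Cauchy–Schwarz finish the proof. ∎

We next open the lenses. Put $\varphi=g-V$ in $\mathcal L\setminus\mathbb R$. By Lemma 3.2(ii), $\varphi_++\varphi_-=0$ on $S^\circ$. On $S^\circ\cap S_k$ the jump matrix of $W$ is therefore
$$\begin{pmatrix}e^{2\varphi_+}&-i\epsilon_k\\0&e^{2\varphi_-}\end{pmatrix}=\begin{pmatrix}1&0\\i\epsilon_ke^{2\varphi_-}&1\end{pmatrix}(-i\epsilon_k\sigma_1)\begin{pmatrix}1&0\\i\epsilon_ke^{2\varphi_+}&1\end{pmatrix}.$$
Let $M$ solve RH problem 2 with phases $\nu_*(E_j)$, the first again being replaced by $0$ if $a_1=0$. By (3.2), $W$ and $M$ have the same jumps on the gaps. Neither has a jump beyond $\beta+2\delta$.

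Let $\chi$ be a smooth even cutoff with $0\le\chi\le1$ and $|\chi'|\le C/\rho$, equal to 1 on $[0,\rho/4]$ and to 0 beyond $\rho/2$. In the part of $\mathcal L$ over $S_k$, define
$$\mathcal E=W\begin{pmatrix}1&0\\\mp i\epsilon_k\chi(\operatorname{Im}z)e^{2\varphi}&1\end{pmatrix}M^{-1},\qquad\pm\operatorname{Im}z>0.$$
Set $\mathcal E=WM^{-1}$ in the rest of $\overline{\mathbb H}$, and extend by $\mathcal E(-z)=J\mathcal E(z)J^{-1}$.

In the region $\operatorname{dist}(z,\pm\mathcal X)>3\delta$, the matrix $\mathcal E$ has no jumps. It is real on $\mathbb R$ and analytic for $|\operatorname{Im}z|<\rho/4$. By Lemmas 3.2(ii) and 5.1, $\bar\partial\mathcal E$ has bounded support and
$$|\mathcal E|\le(T/y)^C,\qquad|\bar\partial\mathcal E|\le T^Ce^{-2\sqrt T}.$$
Averaging $\log|\mathcal E|$ over disks of radius $\rho/8$ removes the factor $y$. Thus $|\mathcal E|\le T^C$ when $\operatorname{dist}(z,\pm\mathcal X)\ge4\delta$.

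**Lemma 5.2.** On $\Gamma=\{z:\operatorname{dist}(z,\pm\mathcal X)=\sqrt\delta\}$ we have $|\mathcal E|\le C\delta^{-3/8}$.

*Proof.* Apply the Cauchy–Green formula outside the disks of radius $4\delta$ about $\pm\mathcal X$. On each boundary arc, expand the Cauchy kernel about the center of that arc. If $\operatorname{dist}(z,\pm\mathcal X)\ge\sqrt\delta$, each term gains a factor $4\sqrt\delta=4T^{-\kappa/2}$.

So for any fixed $A_0$, truncation gives a rational matrix $\mathcal E_0$ of bounded degree, with poles only in $\pm\mathcal X$, such that
$$|\mathcal E-\mathcal E_0|\le CT^{-A_0}\qquad\text{if }\operatorname{dist}(z,\pm\mathcal X)\ge\sqrt\delta.\tag{5.2}$$
We choose $A_0$ larger than the exponent in the bound $|\mathcal E|\le T^C$.

We use an elementary fact. Let $f$ be rational of bounded degree, let $I$ be a segment of length $\sqrt\delta$, and let $\operatorname{dist}(z,I)\le C\sqrt\delta$. If all poles of $f$ are at distance at least $\sqrt\delta$ from $I\cup\{z\}$, then
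$$|f(z)|\le C\sup_I|f|.\tag{5.3}$$
Indeed, the modulus of the denominator varies by a bounded factor on $I\cup\{z\}$. For the numerator, rescale and use the equivalence of norms on polynomials of bounded degree.

Fix $z\in\Gamma\cap\overline{\mathbb H}$. The set $\mathcal X$ has bounded cardinality and the bands have length at least $c$. Hence some $S_k$ contains a segment $I$ of length $\sqrt\delta$, within $C\sqrt\delta$ of $z$ and at distance at least $\sqrt\delta$ from $\mathcal X$.

The matrix $\Pi=RM\sigma_1M^\top$ has no jumps and is locally bounded, uniformly in the parameters. So it is a polynomial of degree at most $2m$. Put
$$f=\tfrac12\operatorname{tr}(\mathcal E\Pi\mathcal E^\top),\qquad f_0=\tfrac12\operatorname{tr}(\mathcal E_0\Pi\mathcal E_0^\top).$$
On $I\cup(I+i\sqrt\delta)$ we have $f-f_0=O(1)$. There $|R|$ varies by a bounded factor and is at least $c\sqrt\delta$.

On $I+i\sqrt\delta$ we have $\mathcal EM=W$, so $f=R\,\psi^\top\tilde\psi$. Lemma 2.1(ii) gives $|f|\le C|R|\delta^{-1/2}$ there. Applying (5.3) to $f_0$ transfers this bound to $I$.

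On $I$, let $w_1,w_2$ be the columns of $\mathcal EM_+$. Since $\mathcal E$ is real and $M_-=\overline{M_+}$, the jump of $M$ gives $w_2=-i\epsilon_k\bar w_1$. Therefore
$$|f|=|R|\,|w_1^\top w_2|=|R|\,|w_1|^2 ,$$
and $|\mathcal EM_+|\le C\delta^{-1/4}$ on $I$. Proposition 4.1 gives $|M_+^{-1}|\le C\delta^{-1/8}$, so $|\mathcal E|\le C\delta^{-3/8}$ on $I$. By (5.2) and (5.3), the same bound holds at $z$. Symmetry covers the rest of $\Gamma$. ∎

Write $\mathcal E=I+\mathcal E_1/z+\cdots$ at infinity. The contour $\Gamma$ has length $O(\sqrt\delta)$, so
$$\mathcal E_1=\frac1{2\pi i}\oint_\Gamma\mathcal E\,dz+O\big(T^Ce^{-2\sqrt T}\big)=O(\delta^{1/8}).$$
For large $z$ we have $Y=\mathcal EMe^{-g\sigma_3}$. Hence $u_*$ differs from $2\lim zM_{12}$ by $2(\mathcal E_1)_{12}$. Lemma 5.1 and (3.4) let us return to $u$ and to the phases (3.3).

In the remaining sector $\xi\le4a_1^2-c$, we have $V_0(s)\le-c'Ts$ on $E$. Lemma 2.1(i) then gives $|u|\le2|\mu|(E)\le C/T$. We have proved the following theorem.

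**Theorem 5.1.** Let $r$ satisfy Assumption 2.1, and let $\Xi\subset(4a_1^2,\infty]$ be a compact set containing no birth velocity. As $x+t\to\infty$ with $t\ge0$ and $x/t\in\Xi$,
$$u(x,t)=2\operatorname{Im}\frac{\mathbf k\cdot\nabla\Theta(\boldsymbol\nu)}{\Theta(\boldsymbol\nu)}+O\big((x+t)^{-\kappa_0}\big)$$
uniformly, where $\kappa_0=\kappa/8$ depends only on $n$ and $L$. Here $\mathbf k$ and $\Theta$ are defined in Section 4 from $S=E\cap[0,\beta(x/t)]$, and $\boldsymbol\nu$ is given by (3.3). The wave has genus $2m-1$ if $a_1>0$, and genus $2m-2$ if $a_1=0$. For $x/t\le4a_1^2-c$, we have $u=O\big((|x|+t)^{-1}\big)$.

The large-space asymptotics is the case $t=0$, where $S=E$. For $m=1$ and $a_1>0$, the model problem is that of [9], and $U$ is the dnoidal wave, with period 1 in $\nu_1$.

For $m=1$ and $a_1=0$, we have $k_1=\beta/\pi$ and $U=\epsilon_1\beta$. When $0<\xi\le6b_1^2$, one checks that $h_0=4t\operatorname{Re}(z^2-\beta^2)^{3/2}$ with $\beta^2=\xi/6$. So the gas begins with the rarefaction wave $\epsilon_1\sqrt{x/(6t)}$, whatever the density is.

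## 6. Behavior of the phases

Suppose first that $|v|\le Cd^{-\alpha}$ for some $0<\alpha<1/2$. This covers analytic positive densities, power singularities and jumps.

Let $H$ be the bounded harmonic function in $\mathbb H\setminus S$ with boundary values $v_*\mathbf 1_{S^\circ}$ on $S$ and $0$ on $i\mathbb R$. Put $D=p-p_0-H$. By Lemma 3.2, $D$ is harmonic off $S\cup[\beta,\beta+\delta]$ and vanishes on $S^\circ$ and $i\mathbb R$. By (3.5), $D\le C\delta^{-\alpha}$.

Seen from fixed contours around the bands, the rest of the boundary has harmonic measure $O(\sqrt\delta)$. Thus $D\le C\delta^{1/2-\alpha}$ on these contours.

Conversely, $D$ is superharmonic off $S$, and $D\ge v_*$ on $S\setminus S^\circ$. The harmonic measure of $\mathbb H\setminus S$ from those contours has density $O(\operatorname{dist}(s,\partial S)^{-1/2})$, and so does $\tau_j$ when $a_j>0$. This gives $D\ge-C\delta^{1/2-\alpha}$ on the contours.

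By Green's reciprocity, the flux of $p_0+H$ around $S_j$ is $2\pi\int_S(V_0+v_*\mathbf 1_{S^\circ})\,d\tau_j$. Together with (3.4), this recovers the phases of Szegő type, now for every genus and every choice of signs.

**Theorem 6.1.** If in addition $|v|\le Cd^{-\alpha}$ with $0<\alpha<1/2$, then for $\xi\in\Xi$ and $a_j>0$,
$$\nu_j=\int_S\Big(xs-4ts^3+\tfrac12\log|2r(s)|\Big)d\tau_j(s)+O\big(T^{-\kappa(1/2-\alpha)}\big).$$

Outside the Szegő class the phases behave differently. Take $E=[a,b]$ with $a>0$, and
$$r(s)=\frac12\exp\Big(-\frac{2c_0s}{b^2-s^2}\Big),\qquad c_0>0.\tag{6.1}$$
Assumption 2.1 holds, while the Szegő integral diverges at $b$.

The function $(V_0+v)/s$ is concave and decreasing in $s^2$, and it tends to $-\infty$ at $b$. The first step of Lemma 3.1 therefore shows that $\operatorname{supp}\nu=[a,\beta']$ with $\beta'<b$, whenever $\nu\ne0$.

For $a<\beta<b$, let $\omega$ and $\tau\ge0$ belong to the interval $[a,\beta]$. As in the Mhaskar–Saff principle [15],
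$$\nu(E)\ge\int\omega\,d\nu=\int p[V_0+v]\,d\tau\ge\int(V_0+v)\,d\tau ,$$
with equality for $\beta=\beta'$. The complex potential of $\tau$ satisfies
$$\Omega'(z)=-\int\frac{2s\,d\tau(s)}{z^2-s^2}=-\frac{2k(\beta)}{R(z)},\qquad k(\beta)=\frac{\beta}{2K(a/\beta)}.$$
Here $K$ is the complete elliptic integral of the first kind, as a function of the modulus, and the constant is fixed by $\omega(a)=1$. Expanding at infinity and evaluating at $z=b$, we obtain
$$\nu_1=\max_{a<\beta<b}k(\beta)\bigg(x-2(a^2+\beta^2)t-\frac{c_0}{\sqrt{(b^2-a^2)(b^2-\beta^2)}}\bigg).$$

Let $t=0$ and $\sigma=b-\beta$. The expression being maximized is
$$k(b)x-k'(b)x\sigma-\frac{c_0k(b)}{\sqrt{2b(b^2-a^2)}}\,\sigma^{-1/2}+O(x\sigma^2+\sigma^{1/2}).$$
Since $k'>0$, the maximum occurs at $\sigma\asymp x^{-2/3}$. Evaluating it and applying Theorem 5.1 gives the last result.

**Theorem 6.2.** For the density (6.1), as $x\to+\infty$,
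$$u(x,0)=U\bigg(k(b)\,x-3\Big(\frac{c_0^2\,k(b)^2\,k'(b)}{8b(b^2-a^2)}\Big)^{1/3}x^{1/3}\bigg)+O(x^{-\kappa_0}),$$
where $U$ is the dnoidal wave (4.2) for the band $[a,b]$.

Since $U$ is periodic and nonconstant, the term of order $x^{1/3}$ cannot be absorbed into a constant phase shift.

## References

[1] D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[2] C. Ballew, D. Bilman, T. Trogdon, Long-time computations of KdV and mKdV soliton gases, arXiv:2612.02725.

[3] G. Bonnet, F. David, B. Eynard, Breakdown of universality in multi-cut matrix models, J. Phys. A 33 (2000) 6739–6768.

[4] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, Comm. Pure Appl. Math. 52 (1999) 1335–1425.

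[5] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993) 295–368.

[6] S. Dyachenko, D. Zakharov, V. Zakharov, Primitive potentials and bounded solutions of the KdV equation, Physica D 333 (2016) 148–156.

[7] H. M. Farkas, I. Kra, *Riemann Surfaces*, 2nd ed., Springer, 1992.

[8] M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, Rigorous asymptotics of a KdV soliton gas, Comm. Math. Phys. 384 (2021) 733–784.

[9] M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, A. Minakov, Soliton versus the gas: Fredholm determinants, analysis, and the rapid oscillations behind the kinetic equation, Comm. Pure Appl. Math. 76 (2023) 3233–3299.

[10] A. Kuijlaars, A. Tovbis, On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems, Nonlinearity 34 (2021) 7227–7254.

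[11] P. D. Lax, C. D. Levermore, The small dispersion limit of the Korteweg–de Vries equation I, Comm. Pure Appl. Math. 36 (1983) 253–290.

[12] E. Levin, D. S. Lubinsky, *Orthogonal Polynomials for Exponential Weights*, Springer, 2001.

[13] K. T.-R. McLaughlin, P. D. Miller, The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights, Int. Math. Res. Not. (2008) rnn075.

[14] M. Piorkowski, Riemann–Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

[15] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[16] V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Math. 1569, Springer, 1994.

[17] D. S. Wang, D. H. Zhu, X. D. Zhu, Genus two KdV soliton gases and their long-time asymptotics, arXiv:2410.22634.

[18] D. Yan, X. Geng, K. Wang, Large-space and large-time asymptotics for the mKdV soliton gas with any odd genus, arXiv:2605.19934.

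[19] V. E. Zakharov, Kinetic equation for solitons, Sov. Phys. JETP 33 (1971) 538–541.

[20] G. Zhang, Z. Yan, Long-time asymptotics for the $N_\infty$-soliton solution to the KdV equation with two types of generalized reflection coefficients, arXiv:2502.02273.
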